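\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\EN}{E_{\mathcal N}}

\title{Gaussian states display every memory effect of a Gaussian evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that fidelity, entanglement and Petz--R\'enyi relative entropy of Gaussian states each detect every violation of CP-divisibility in a Gaussian evolution. The number of modes is arbitrary and the evolution need not be invertible. Fidelity needs one ancillary mode and logarithmic negativity needs two, and these numbers are optimal. The Petz--R\'enyi relative entropy characterizes divisibility exactly for orders $0<\kappa<2$. For invertible evolutions one ancillary mode suffices and $\kappa=2$ is also allowed. For quantum Brownian motion we determine exactly which memory effects escape single-mode fidelity and the entanglement of two-mode squeezed states.
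\end{abstract}

\section{Introduction}

An open quantum system is described by a family of channels $\Lambda_t$ \cite{bre}. In many cases this family is generated by a time-local master equation
\begin{equation}\label{GKLS}
\dot\rho=-i[H(t),\rho]+\sum_k\gamma_k(t)\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big).
\end{equation}
If the rates are nonnegative, then for all $s<t$ there is a channel $V$ with $\Lambda_t=V\Lambda_s$. An evolution with this property is called CP-divisible, or Markovian \cite{RHP}. It can neither make two states easier to distinguish nor increase entanglement with an ancilla. A revival of either quantity therefore signals memory \cite{BLP,RHP}.

The converse is harder, because only the states in the image of $\Lambda_s$ are available at time $s$. For invertible evolutions in finite dimension it holds for the trace distance \cite{BJA} and for the negativity of tripartite states \cite{KRS}. It fails for the Fisher distance, whatever finite ancilla is used \cite{Abiuso,Scandi}.

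For continuous variable (CV) systems, divisibility of invertible Gaussian evolutions is decided by a matrix inequality \cite{Torre,Liuzzo}. Fidelity \cite{Vasile}, interferometric power \cite{Souza} and steering \cite{Frigerio} of Gaussian states have been used as witnesses. Hesabi, Bera and Chru\'sci\'nski \cite{HBC} computed fidelity, entanglement and Petz--R\'enyi relative entropy for three families of Gaussian states under quantum Brownian motion (QBM). They observed numerically that these quantities are non-monotonic in the time window where the rates become negative. De Santis, Farina, Mehboudi and Ac\'in \cite{DFMA} showed that correlations with one ancillary mode can miss memory effects, and that a second ancillary mode reveals them in two single-mode models. They expected three ancillary modes to be enough for a generic invertible Gaussian evolution.

In this paper we prove that each of the three quantities of Ref.~\cite{HBC}, evaluated on Gaussian states, characterizes divisibility for \emph{all} Gaussian evolutions. In particular, the expectation of Ref.~\cite{DFMA} holds with two ancillary modes and without invertibility. We use a criterion of Yamaguchi and Tajima \cite{YT}, who characterized the conversion of Gaussian shift models by a one-parameter family of Fisher information matrices. Our contribution is to construct Gaussian initial states that turn any violation of this criterion into a revival, and to show that the ancillas and the range of R\'enyi orders are necessary.

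Sec.~\ref{cv} fixes the notation. Sec.~\ref{pm} describes the evolutions and the divisibility criterion. In Sec.~\ref{res} we state the main theorem, prove it for each quantity in turn, and apply it to QBM. We conclude in Sec.~\ref{conclude}.

\section{Preliminaries: CV systems}\label{cv}

We collect the quadratures $\hat x_k=a_k+a_k^\dagger$ and $\hat p_k=(a_k-a_k^\dagger)/i$ in a vector $\hat R$, so that $[\hat R_j,\hat R_k]=2i\Omega_{jk}$ with
\begin{equation}
\Omega=\bigoplus_k\omega,\qquad \omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The sizes of $\Omega$ and $\I$ will be clear from the context. A Gaussian state is fixed by its mean $d$ and its covariance matrix (CM) $\sigma$, which obeys $\sigma+i\Omega\ge0$ \cite{Serafini}. The vacuum has $\sigma=\I$. The state is \emph{faithful} if $\sigma+i\Omega>0$, that is, if all symplectic eigenvalues exceed one. It is \emph{classical} if $\sigma\ge\I$. A classical state is a mixture of coherent states, and hence is separable.

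A Gaussian channel acts as $d\mapsto Xd+e$ and $\sigma\mapsto X\sigma X^T+Y$, where $X$ is real, $Y$ is real symmetric, and
\begin{equation}\label{CP}
Y+i\Omega-iX\Omega X^T\ge0 .
\end{equation}
The vector $e$ can be removed by a unitary at the output, so we set $e=0$.

Throughout we write $Z=\diag(1,-1)$ and $u=(1,i)^T/\sqrt2$. Then
\begin{equation}\label{u}
i\omega u=-u,\qquad i\omega\bar u=\bar u,\qquad Zu=\bar u .
\end{equation}
For $z\in\mathbb C^{2n}$, the real $2n\times2$ matrix $c_z=\sqrt2\,(\operatorname{Re}z,\operatorname{Im}z)$ satisfies $c_zu=z$.

The quantities under study are the fidelity, the logarithmic negativity and the Petz--R\'enyi relative entropy:
\begin{equation}
F=\big\|\sqrt\rho\sqrt{\rho'}\big\|_1^2,\qquad
\EN=\ln\|\tilde\rho\|_1,\qquad
D_\kappa=\frac{\ln\Tr\rho^\kappa\rho'^{\,1-\kappa}}{\kappa-1}.
\end{equation}
Here $\tilde\rho$ is the partial transpose and $D_1$ is the usual relative entropy. Channels do not decrease $F$, and do not increase $D_\kappa$ for $0<\kappa\le2$ \cite{Petz85,Hiai}. Local channels do not increase $\EN$ \cite{VW}.

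\section{Physical model}\label{pm}

Let $\Lambda_t=(X_t,Y_t)$ be any family of Gaussian channels on a system $A$ of $n$ modes. Ancillary modes do not evolve. We call the evolution invertible if all $X_t$ are invertible.

Our main example is QBM in the weak coupling and secular approximations \cite{Manis,HBC}. It is given by Eq.~\eqref{GKLS} for one mode, with $H=0$, jump operators $a$ and $a^\dagger$, and rates $\Delta(t)+\gamma(t)$ and $\Delta(t)-\gamma(t)$. The CM obeys $\dot\sigma=-2\gamma\sigma+2\Delta\I$, so that
\begin{equation}\label{QBM}
X_t=e^{-\Gamma/2}\I,\quad Y_t=e^{-\Gamma}y\,\I,\quad
\Gamma=2\int_0^t\gamma\,d\tau,\quad y=2\int_0^te^{\Gamma}\Delta\,d\tau .
\end{equation}
For QBM we assume continuous coefficients and $\gamma\ge0$, as holds for an Ohmic bath with Lorentz--Drude cutoff. A rate is then negative exactly when $\Delta<\gamma$.

Returning to the general case, we take the thermal input with CM $2\I$ as a reference and define, for $|\lambda|\le1$,
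\begin{equation}\label{J}
\sigma_t=2X_tX_t^T+Y_t,\qquad M_t(\lambda)=\sigma_t+i\lambda\Omega,\qquad
J_t(\lambda)=X_t^TM_t(\lambda)^{-1}X_t .
\end{equation}
The $J_t(\lambda)$ are the Fisher information matrices for displacements that interpolate between the symmetric and the right logarithmic derivative \cite{Yamagata}.

We may assume $M_t(\lambda)>0$ on the whole of $[-1,1]$. To see this, bring $\sigma_t$ to Williamson form by a unitary at the output. The matrix $M_t(1)$ is the sum of $X_t(2\I+i\Omega)X_t^T$ and the left side of \eqref{CP}, so $X_t^T$ annihilates its null vectors. A mode with symplectic eigenvalue one has the null vector $u$, and hence both of its rows in $X_t$ vanish. Such a mode ends in the vacuum for every input. Discarding it affects neither divisibility nor $F$, $\EN$ and $D_\kappa$. After this step $X_t$ may be rectangular, but nothing is discarded if it was invertible. The function $J_t$ is now continuous on $[-1,1]$, and $J_t(-\lambda)=\overline{J_t(\lambda)}$.

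The first part of the next lemma is the criterion of Ref.~\cite{YT}, written for channels. We include a short proof to keep the paper self-contained.

\begin{lemma}\label{crit}
If $J_t(\lambda)\le J_s(\lambda)$ for all $\lambda\in(0,1)$, then $\Lambda_t=V\Lambda_s$ for a Gaussian channel $V$. If $X_s$ is invertible, the single inequality $J_t(1)\le J_s(1)$ is enough.
\end{lemma}

\begin{proof}
It suffices to find a real matrix $T$ with
\begin{equation}\label{T}
TX_s=X_t,\qquad TM_s(1)T^T\le M_t(1),
\end{equation}
since then $V=(T,\,Y_t-TY_sT^T)$ satisfies \eqref{CP}. For invertible $X_s$ take $T=X_tX_s^{-1}$. The inequality $J_t(1)\le J_s(1)$ says that $M_t(1)^{-1/2}TM_s(1)^{1/2}$ is a contraction, which gives \eqref{T}.

In general, $J_t(\lambda)\le J_s(\lambda)$ gives a contraction $K$ with $M_t^{-1/2}X_t=KM_s^{-1/2}X_s$, all matrices being taken at $\lambda$. For any complex vector $w$, the vector $w'=M_s^{-1/2}K^\dagger M_t^{1/2}w$ then obeys
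\begin{equation}\label{w}
X_s^Tw'=X_t^Tw,\qquad w'^\dagger M_s(\lambda)w'\le w^\dagger M_t(\lambda)w .
\end{equation}

Let $P=G+iW>0$, with $G$ real symmetric and $W$ real, antisymmetric and invertible. The Hermitian matrix $iG^{-1/2}WG^{-1/2}$ has eigenvalues $\pm\lambda_k$ with $\lambda_k\in(0,1)$, and an orthonormal eigenbasis $e_k,\bar e_k$. With $w_k=\sqrt2\,G^{1/2}e_k$ we have
\[
P=\sum_k\Big(\frac{1+\lambda_k}2\,w_kw_k^\dagger+\frac{1-\lambda_k}2\,\bar w_k\bar w_k^\dagger\Big).
\]
The real and imaginary parts of the $w_k$ form a real basis. So there is a real $T$ with $T^Tw_k=w_k'$, where $w'_k$ is given by \eqref{w} at $\lambda_k$. It satisfies $TX_s=X_t$ and
\begin{equation}\label{dual}
\Tr\big[PTM_s(1)T^T\big]=\sum_kw_k'^\dagger M_s(\lambda_k)w_k'
\le\sum_kw_k^\dagger M_t(\lambda_k)w_k=\Tr\big[PM_t(1)\big].
\end{equation}

Consider the nonempty set
\[
\mathcal C=\{TM_s(1)T^T+N:\ T\text{ real},\ TX_s=X_t,\ N\ge0\}.
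\]
It is convex because $T\mapsto TM_s(1)T^T$ is matrix convex, and closed because $M_s(1)>0$. If $M_t(1)\notin\mathcal C$, there is a Hermitian $P$ with $\inf_{Q\in\mathcal C}\Tr PQ>\Tr PM_t(1)$, and necessarily $P\ge0$. The elements of $\mathcal C$ are positive semidefinite, so the strict inequality survives the addition of a small positive multiple of $2\I+i\Omega$ to $P$. This makes $P$ positive definite with invertible imaginary part, and contradicts \eqref{dual}. Hence $M_t(1)\in\mathcal C$, which is \eqref{T}.
\end{proof}

\section{Memory effects}\label{res}

We write $F(t)$, $\EN(t)$ and $D_\kappa(t)$ for the values on the evolved states.

\begin{theorem}\label{main}
For any Gaussian evolution of $n$ modes, any times $s<t$ and any $\kappa\in(0,2)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Lambda_t=V\Lambda_s$ for some channel $V$.
\item[(b)] $F(t)\ge F(s)$ for all pairs of classical, undisplaced Gaussian states of $A$ and one ancillary mode.
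\item[(c)] $\EN(t)\le\EN(s)$ across $AB|C$ for all Gaussian states of $A$ and two ancillary modes $B$ and $C$.
\item[(d)] $D_\kappa(t)\le D_\kappa(s)$ for all pairs of classical Gaussian states of $A$ and finitely many ancillary modes.
\end{enumerate}
If $X_s$ is invertible, then one ancillary mode suffices in (d) and $\kappa=2$ is allowed. In that case, if (a) fails, some Gaussian initial state is separable across $AB|C$ at time $s$ and entangled at time $t$.
\end{theorem}

Statement (a) implies the others by data processing. If (a) fails, Lemma~\ref{crit} provides $z\in\mathbb C^{2n}$ and $\lambda_0\in(0,1)$ with
\begin{equation}\label{viol}
z^\dagger J_t(\lambda_0)z>z^\dagger J_s(\lambda_0)z .
\end{equation}
If $X_s$ is invertible, it also provides such a $z$ for $\lambda_0=1$. The three subsections below turn \eqref{viol} into violations of (b), (c) and (d), which proves the theorem. In particular, \eqref{viol} itself excludes (a). All our initial states have a CM of the form
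\begin{equation}\label{probe}
\Sigma=\begin{pmatrix}2\I&\varepsilon c\\ \varepsilon c^T&\tau\end{pmatrix},
\qquad\text{evolving to}\qquad
\Sigma_t=\begin{pmatrix}\sigma_t&\varepsilon X_tc\\ \varepsilon c^TX_t^T&\tau\end{pmatrix},
\end{equation}
where $\tau$ is a faithful CM of the ancilla. For small $\varepsilon$ they are physical, and they are classical if $\tau>\I$.

The ancillas cannot be omitted. Take $\Lambda_s=(\I,2\I)$ and $\Lambda_t=(Z,2\I)$ on one mode. The matrices $J_s=(4\I+i\lambda\omega)^{-1}$ and $J_t=(4\I-i\lambda\omega)^{-1}$ satisfy \eqref{viol} with $z=\bar u$, so (a) fails. However, $\Lambda_t$ is $\Lambda_s$ followed by transposition. Without an ancilla, $F$ and $D_\kappa$ therefore take equal values at $s$ and $t$ for all states, Gaussian or not. Moreover, both channels are heterodyne measurements followed by a state preparation, so they break entanglement. As noted in Ref.~\cite{DFMA}, a single ancillary mode then shows no entanglement revival.

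\subsection{Evolution of fidelity}

For undisplaced Gaussian states with CMs $\Sigma$ and $\Sigma+\varepsilon\delta$, the first being faithful, one has \cite{Monras,Banchi}
\begin{equation}\label{Bures}
F=1-\frac{\varepsilon^2}8\Tr(\delta L)+o(\varepsilon^2),
\qquad\text{where}\qquad \Sigma L\Sigma+\Omega L\Omega=\delta .
\end{equation}
For $\lambda\in(0,1)$ we compare the state \eqref{probe} with $\tau=\lambda^{-1}\I_2$ and $c=c_z$ to the product state obtained at $\varepsilon=0$. At time $t$ the solution $L$ has zero diagonal blocks, and its upper right block $\ell$ obeys
\[
\lambda^{-1}\sigma_t\ell+\Omega\ell\omega=X_tc_z .
\]
Applying both sides to $u$ gives $\ell u=\lambda M_t(\lambda)^{-1}X_tz$. A real $2\times2$ matrix $K$ has trace $2\operatorname{Re}u^\dagger Ku$. Hence $\Tr(\delta L)=2\Tr(c_z^TX_t^T\ell)=4\lambda z^\dagger J_t(\lambda)z$, and
\begin{equation}\label{Fprobe}
F(t)=1-\frac{\lambda\varepsilon^2}2\,z^\dagger J_t(\lambda)z+o(\varepsilon^2).
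\end{equation}
At $\lambda=\lambda_0$, Eq.~\eqref{viol} gives $F(t)<F(s)$ for small $\varepsilon$. Thus (b) implies (a). The temperature of the ancilla selects the value of $\lambda$ that is tested.

For QBM, take $z=u$, so that $c_z=\I$. Then
\begin{equation}
u^\dagger J_t(\lambda)u=\frac1{2+y-\lambda e^\Gamma},\qquad
\frac d{dt}\big(2+y-\lambda e^\Gamma\big)=2e^\Gamma(\Delta-\lambda\gamma).
\end{equation}
For small $\varepsilon$, this pair has a fidelity revival across any given interval on which $\Delta<\lambda\gamma$. Letting $\lambda\to1$ exhausts the non-Markovian region $\Delta<\gamma$. Single-mode pairs, such as those of Ref.~\cite{HBC}, see only part of this region.

\begin{proposition}\label{onemode}
Let $\nu=e^{-\Gamma}(1+y)$ be the variance of the evolved vacuum under QBM. At a time when $\nu>1$, some pair of single-mode Gaussian states has $\dot F<0$ if and only if $\nu\Delta<\gamma$.
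\end{proposition}

\begin{proof}
Let $\sigma_1,\sigma_2$ be the evolved CMs and $d$ the difference of the evolved means. Put $\delta_j=\det\sigma_j\ge\nu^2$, $S=\det(\sigma_1+\sigma_2)$ and $q=\sqrt{(\delta_1-1)(\delta_2-1)}$. Then \cite{Marian}
\begin{equation}\label{F1}
F=\frac2w\exp\Big[-\tfrac12d^T(\sigma_1+\sigma_2)^{-1}d\Big],\qquad w=\sqrt{S+q^2}-q .
\end{equation}
For thermal states $\sigma_j=\cosh r_j\,\I$ this reads $F=2/[1+\cosh(r_1-r_2)]$. Here $\dot r_j=g(r_j)$, with
\[
g(r)=\frac{2(\Delta-\gamma\cosh r)}{\sinh r},\qquad
g'(r)=\frac{2(\gamma-\Delta\cosh r)}{\sinh^2r}.
\]
If $\nu\Delta<\gamma$, the initial vacuum and a slightly warmer thermal state therefore give $\dot F<0$.

Now let $\nu\Delta\ge\gamma$. Then $\dot y\ge0$, so the exponential in \eqref{F1} does not decrease. It remains to show $\dot w\le0$. Put $\beta=\sqrt{(\delta_2-1)/(\delta_1-1)}$ and $m=\beta+1/\beta$. We differentiate $S=w^2+2wq$, using
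\[
\dot\delta_j=-4\gamma\delta_j+2\Delta\Tr\sigma_j,\qquad
\dot S=-4\gamma S+4\Delta\Tr(\sigma_1+\sigma_2).
\]
The result is
\begin{equation}\label{wdot}
(w+q)\dot w=2\gamma w(m-w)-\Delta\Tr G,\qquad G=g_1\sigma_1+g_2\sigma_2,
\end{equation}
with $g_1=w\beta-2$ and $g_2=w/\beta-2$. The case $\gamma=0$, $\Delta=1$ is Markovian, so $\Tr G\ge0$. Since $\delta_1=1+q/\beta$ and $\delta_2=1+q\beta$,
\[
\det G=(g_1-g_2)(g_1\delta_1-g_2\delta_2)+g_1g_2S=(m^2-4+g_1g_2)S=(m-w)^2S .
\]
Hence $\Tr G\ge2\sqrt S\,|m-w|$, and by \eqref{wdot} it is enough to prove $\sqrt S/w\ge\nu$. Because $\sqrt S/w-w/\sqrt S=2q/\sqrt S$, this is equivalent to
\begin{equation}\label{goal}
q^2\ge k^2S,\qquad k=\tfrac12(\nu-1/\nu).
\end{equation}

Let $a_j\ge b_j$ be the eigenvalues of $\sigma_j$, and put $\eta=e^{-\Gamma}\le1$. The uncertainty relation for the inputs gives $b_j>\eta y$ and $(a_j-\eta y)(b_j-\eta y)\ge\eta^2$. Also $\eta y=\nu-\eta\ge k$. Therefore $(a_j-k)(b_j-k)\ge(\nu-k)^2=1+k^2$, that is,
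\[
p_j:=\delta_j-1-kt_j\ge0,\qquad t_j:=a_j+b_j\ge k .
\]
It follows that
\begin{align*}
q^2&=(p_1+kt_1)(p_2+kt_2)\ge k^2(t_1t_2+p_1+p_2),\\
S&\le(a_1+b_2)(a_2+b_1)=t_1t_2+(a_1-a_2)(b_1-b_2).
\end{align*}
If the last product is not positive, \eqref{goal} follows. Otherwise, say $a_1>a_2$ and $b_1>b_2$. Then
\[
p_1\ge p_1-p_2=(a_1-k)(b_1-k)-(a_2-k)(b_2-k)\ge(a_1-a_2)(b_1-b_2),
\]
and \eqref{goal} follows again.
\end{proof}

\subsection{Evolution of entanglement}

We use the tripartite arrangement of Refs.~\cite{KRS,DFMA}. Let $\tilde\Omega$ be $\Omega$ with the sign of the block of $C$ reversed. For a physical CM $\Sigma$, the matrix $\Sigma+i\tilde\Omega$ is obtained from $\Sigma+i\Omega\ge0$ by subtracting a matrix with one positive eigenvalue. So at most one symplectic eigenvalue of the partial transpose is below one, and \cite{VW}
\begin{equation}\label{mu}
\EN=\max\{0,-\ln\mu\},\qquad \mu=\max\{\lambda\ge0:\ \Sigma+i\lambda\tilde\Omega\ge0\}.
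\end{equation}

Suppose \eqref{viol} holds with $\lambda_0\in(0,1]$. We prepare $BC$ close to the state with CM
\begin{equation}
\tau_0=\begin{pmatrix}a\I&bZ\\bZ&a\I\end{pmatrix},\qquad a-b=\lambda_0,\quad a+b=2/\lambda_0 .
\end{equation}
It is faithful, since both of its symplectic eigenvalues equal $\sqrt2$. Those of its partial transpose are $\lambda_0$ and $2/\lambda_0$. Thus $H=\tau_0+i\lambda_0[\omega\oplus(-\omega)]$ is positive semidefinite with a one-dimensional kernel. By \eqref{u}, the kernel is spanned by $v=(u,-\bar u)/\sqrt2$.

Choose a number $g$ strictly between the two sides of \eqref{viol}. In \eqref{probe} take
\[
c=\sqrt2\,(c_z,0),\qquad \tau=\tau_0+\varepsilon^2g\,\I ,
\]
so that $cv=z$. For $r\in\{s,t\}$, the Schur complement of the block $M_r(\lambda_0)>0$ in $\Sigma_r+i\lambda_0\tilde\Omega$ is
\begin{equation}
H+\varepsilon^2\big[g\,\I-c^TJ_r(\lambda_0)c\big].
\end{equation}
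Its expectation in $v$ equals $\varepsilon^2[g-z^\dagger J_r(\lambda_0)z]$. At $r=t$ this is negative, so $\mu(t)<\lambda_0$. At $r=s$ the perturbation is positive on the kernel of $H$. The complement is then positive definite for small $\varepsilon$, so $\mu(s)>\lambda_0$. By \eqref{mu},
\begin{equation}
\EN(s)\le-\ln\lambda_0<\EN(t).
\end{equation}
Thus (c) implies (a).

If $X_s$ is invertible we may take $\lambda_0=1$, and then $\EN(s)=0<\EN(t)$. Since $C$ is a single mode, the state at time $s$ is separable \cite{WW}. This revival is seen by every faithful entanglement measure, and also by the quantifier used in Ref.~\cite{DFMA}.

The entangled states of Ref.~\cite{HBC} have a different threshold. They are the two-mode squeezed state, with diagonal blocks $a\I$ and off-diagonal blocks $\sqrt{a^2-1}\,Z$, and the three-mode basset-hound state.

\begin{proposition}\label{tmsv}
Let the first mode of a two-mode squeezed or basset-hound state undergo QBM, and let $\EN$ be its logarithmic negativity with the remaining modes. Whenever $\EN>0$, one has $\dot E_{\mathcal N}>0$ if and only if $\Delta<e^{-\EN}\gamma$.
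\end{proposition}

\begin{proof}
A balanced beam splitter on modes 2 and 3 turns the basset-hound state into a two-mode squeezed state and a vacuum \cite{SAI}. It commutes with the evolution, so the two cases coincide. For the two-mode squeezed state, $\Sigma_t+i\lambda\tilde\Omega$ splits into two $2\times2$ blocks. Only the block on the span of $(u,0)$ and $(0,\bar u)$ can become singular for $\lambda>0$. It does so first at $\lambda=\mu$, where
\[
(a+y-\mu e^\Gamma)(a-\mu)=a^2-1
\]
with both factors positive. Differentiation gives
\[
\dot\mu\,\big[e^\Gamma(a-\mu)+a+y-\mu e^\Gamma\big]=2e^\Gamma(a-\mu)(\Delta-\mu\gamma),
\]
and $\mu=e^{-\EN}$.
\end{proof}

By Propositions~\ref{onemode} and \ref{tmsv}, these witnesses show no revival when
\[
\gamma\max\{1/\nu,\ e^{-\EN}\}\le\Delta<\gamma ,
\]
although a rate is negative. Such an interval occurs whenever $\Delta-\gamma$ crosses zero at a time with $\gamma>0$, $\nu>1$ and $\EN>0$.

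\subsection{Evolution of Petz--R\'enyi relative entropy}

Here we compare a faithful Gaussian state $\rho$ with a copy $\rho_d$ displaced by $d$. Consider first one thermal mode with CM $\nu\I$, and put $q=(\nu-1)/(\nu+1)$. The photon number generating function of a displaced thermal state gives
\[
\ln\Tr\rho_d^\kappa\rho^{1-\kappa}=-\frac{|d|^2}4\,\frac{(1-q^\kappa)(1-q^{1-\kappa})}{1-q}
\]
for all $\kappa>0$ (see also Ref.~\cite{SLW}). Hence $D_\kappa=|d|^2h_\kappa(\nu)/4$, with
\begin{equation}\label{h}
h_\kappa(\nu)=\frac{2\nu-(\nu+1)^\kappa(\nu-1)^{1-\kappa}-(\nu+1)^{1-\kappa}(\nu-1)^\kappa}{2(1-\kappa)}
\end{equation}
and $h_1=\ln[(\nu+1)/(\nu-1)]$. The following formula is an instance of the integral representation of monotone metrics \cite{Petz96}.

\begin{lemma}\label{rep}
If $\rho$ has CM $\Sigma$ and $0<\kappa<2$, then
\begin{equation}\label{int}
D_\kappa(\rho_d\|\rho)=\int_{-1}^1d^T(\Sigma+i\lambda\Omega)^{-1}d\;p_\kappa(\lambda)\,d\lambda ,
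\end{equation}
where
\[
p_\kappa(\lambda)=\frac{\sin\pi\kappa}{4\pi(1-\kappa)}(1+\lambda)^\kappa(1-\lambda)^{1-\kappa},\qquad p_1(\lambda)=\frac{1+\lambda}4 .
\]
Moreover, $D_2(\rho_d\|\rho)=d^T(\Sigma+i\Omega)^{-1}d$.
\end{lemma}

\begin{proof}
Both sides are invariant under symplectic transformations and additive over modes. So we may take $\Sigma=\nu\I_2$, for which $d^T(\Sigma+i\lambda\omega)^{-1}d=|d|^2\nu/(\nu^2-\lambda^2)$. The case $\kappa=2$ follows from $h_2=4\nu/(\nu^2-1)$.

For $0<\kappa<2$, the function $h_\kappa$ is analytic off $[-1,1]$, vanishes at infinity and has integrable singularities at $\pm1$. On the cut, $\operatorname{Im}h_\kappa(\lambda+i0)=-2\pi[p_\kappa(\lambda)+p_\kappa(-\lambda)]$. Cauchy's formula gives
\[
h_\kappa(\nu)=2\int_{-1}^1\frac{p_\kappa(\lambda)+p_\kappa(-\lambda)}{\nu-\lambda}\,d\lambda
=4\int_{-1}^1\frac{\nu\,p_\kappa(\lambda)}{\nu^2-\lambda^2}\,d\lambda .\qedhere
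\]
\end{proof}

Eq.~\eqref{int} averages over $\lambda$, while \eqref{viol} may hold only on a short interval. We use the ancilla as a filter that selects this interval. In \eqref{probe} take $k$ ancillary modes with
\[
\tau=\bigoplus_{j=1}^k\nu_j\I_2,\qquad c=(a_1c_z,\dots,a_kc_z),\qquad \nu_j>1,\quad a_j\in\mathbb R .
\]
The second state is obtained by displacing each ancillary mode by $u+\bar u=(\sqrt2,0)^T$. Let $\theta$ be the total displacement of the ancilla. The vector $d=(0,\theta)$ does not evolve. With $H(\lambda)=\tau+i\lambda\Omega$, block inversion gives
\begin{align}
d^T(\Sigma_t+i\lambda\Omega)^{-1}d&=\theta^T\big[H(\lambda)-\varepsilon^2c^TJ_t(\lambda)c\big]^{-1}\theta\nonumber\\
&=\theta^TH(\lambda)^{-1}\theta+\varepsilon^2v(\lambda)^\dagger J_t(\lambda)v(\lambda)+O(\varepsilon^4),\label{exp}
\end{align}
uniformly in $\lambda\in[-1,1]$. Here $v(\lambda)=cH(\lambda)^{-1}\theta$, and by \eqref{u}
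\begin{equation}\label{filter}
v(\lambda)=f(\lambda)z+f(-\lambda)\bar z,\qquad f(\lambda)=\sum_{j=1}^k\frac{a_j}{\nu_j-\lambda}.
\end{equation}
The $\varepsilon^2$ term of \eqref{exp} is even in $\lambda$. Writing $K=J_t-J_s$, we obtain
\begin{equation}\label{I}
\begin{gathered}
D_\kappa(t)-D_\kappa(s)=\varepsilon^2\,\mathcal I[f]+O(\varepsilon^4),\\
\mathcal I[f]=\int_0^1v(\lambda)^\dagger K(\lambda)v(\lambda)\,\big[p_\kappa(\lambda)+p_\kappa(-\lambda)\big]\,d\lambda .
\end{gathered}
\end{equation}

The functional $\mathcal I$ is continuous on the space of real continuous functions on $[-1,1]$. Let $\varphi\ne0$ be such a function, supported in an interval around $\lambda_0$ that lies in $(0,1)$ and on which $z^\dagger K(\lambda)z>0$. Then $v=\varphi z$ on $(0,1)$, so $\mathcal I[\varphi]>0$.

The functions $f$ in \eqref{filter} are dense in this space. Indeed, if a signed measure annihilates $1/(\nu-\lambda)$ for all $\nu>1$, then expansion in $1/\nu$ shows that all its moments vanish, so it is zero. Hence $\mathcal I[f]>0$ for some $f$ of the form \eqref{filter}, and $D_\kappa(t)>D_\kappa(s)$ for small $\varepsilon$. Thus (d) implies (a).

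If $X_s$ is invertible, choose $z$ with $z^\dagger K(1)z>0$ and use one mode, with $f=1/(\nu-\lambda)$. Then
\[
(\nu-\lambda)^2\,v(\lambda)^\dagger K(\lambda)v(\lambda)\to z^\dagger K(1)z
\qquad\text{as }(\nu,\lambda)\to(1,1),
\]
while $v^\dagger Kv$ stays bounded for $\lambda$ away from one. Near $\lambda=1$ the weight in \eqref{I} is at least a positive constant times $(1-\lambda)^{1/2}$, because $\min\{\kappa,1-\kappa\}\le1/2$. Therefore $\mathcal I[f]\to+\infty$ as $\nu\downarrow1$. For $\kappa=2$ the integral is replaced by $v(1)^\dagger K(1)v(1)$, which is positive for $\nu$ close to one. This completes the proof of Theorem~\ref{main}.

Finally, we show that the range of $\kappa$ cannot be enlarged.

\begin{proposition}\label{order}
For every $\kappa>2$, the quantity $D_\kappa$ increases for some pair of Gaussian states under a Markovian semigroup. For $\kappa=2$, there are single-mode Gaussian channels for which (a) fails, although $D_2(t)\le D_2(s)$ for all pairs of Gaussian states with any number of ancillary modes.
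\end{proposition}

\begin{proof}
Under pure loss with transmissivity $\eta=e^{-t}$, both $|d|^2$ and $\nu-1$ of a displaced thermal state are multiplied by $\eta$. By \eqref{h}, $D_\kappa(\rho_d\|\rho)$ grows like $\eta^{2-\kappa}$ as $\eta\to0$ when $\kappa>2$.

For $\kappa=2$ take
\[
X_s=X_t=X=\diag(1,0),\qquad Y_s=\diag(2,1),\qquad Y_t=\diag(3/2,2).
\]
Both channels satisfy \eqref{CP}. Since $J_s(0)=X/4$ and $J_t(0)=2X/7$, Eq.~\eqref{viol} holds for small $\lambda_0$, and (a) fails. On the other hand, the \emph{complex} matrix $T=\left(\begin{smallmatrix}1&-i\\0&0\end{smallmatrix}\right)$ satisfies
\[
TX=X,\qquad T(Y_s+i\omega)T^\dagger=\diag(1,0)\le Y_t+i\omega .
\]
Extend $T$ and $X$ by the identity on the ancilla. Let $\rho_r,\rho'_r$ be an evolved Gaussian pair, for $r\in\{s,t\}$, and let $N_r$ be the CM of $\rho'_r$ plus $i\Omega$. Then $0\le TN_sT^\dagger\le N_t$.

For complex $\zeta$ define $E_r(\zeta)=e^{i\zeta^T\hat R}/\langle e^{i\zeta^T\hat R}\rangle_{\rho'_r}$. The Gaussian characteristic function shows that $\langle E_r(\zeta)\rangle_{\rho_r}$ is the same function of $X^T\zeta$ at both times, and that
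\[
\langle E_r(\zeta)^\dagger E_r(\zeta')\rangle_{\rho'_r}=\exp(\zeta^\dagger N_r\zeta').
\]
Given a finite sum $O_t=\sum_k\alpha_kE_t(\xi_k)$ with real vectors $\xi_k$, put $O_s=\sum_k\alpha_kE_s(T^\dagger\xi_k)$. Then $\langle O_s\rangle_{\rho_s}=\langle O_t\rangle_{\rho_t}$. By the Schur product theorem, the entrywise exponential preserves the order of positive semidefinite matrices. Hence $\langle O_s^\dagger O_s\rangle_{\rho'_s}\le\langle O_t^\dagger O_t\rangle_{\rho'_t}$.

Now $e^{D_2}=\|\rho'^{-1/2}\rho\|_2^2$ is the least constant in the Cauchy--Schwarz inequality
\[
|\langle O\rangle_\rho|^2\le e^{D_2}\langle O^\dagger O\rangle_{\rho'} .
\]
This inequality applies to $O_s$, because $O_s\sqrt{\rho'_s}$ is a Hilbert--Schmidt operator. Combinations of Weyl operators suffice to determine the least constant, because they form a strongly dense $*$-algebra. We have shown that $|\langle O_t\rangle_{\rho_t}|^2\le e^{D_2(s)}\langle O_t^\dagger O_t\rangle_{\rho'_t}$ for all of them, so $D_2(t)\le D_2(s)$.
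\end{proof}

A related comparison of channels through the means and fluctuations of observables is studied in Ref.~\cite{Hirche}. Proposition~\ref{order} also bears on the two orders plotted in Ref.~\cite{HBC}. With one ancillary mode, $\kappa=2$ detects all memory effects of QBM, since this evolution is invertible. A revival at $\kappa=3$ is not by itself evidence of memory.

\section{Conclusions}\label{conclude}

Every violation of CP-divisibility in a Gaussian evolution produces a revival of fidelity, of logarithmic negativity and of each Petz--R\'enyi relative entropy of order $0<\kappa<2$, for suitable Gaussian initial states. Fidelity needs only two classical states with one ancillary mode. Entanglement needs two ancillary modes, however large the system is. For QBM, single-mode fidelity and the entanglement of two-mode squeezed states have the exact thresholds $\Delta<\gamma/\nu$ and $\Delta<e^{-\EN}\gamma$, whereas the states constructed here reach the full region $\Delta<\gamma$.

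Our initial states depend on the evolution and on the two times, and we have not optimized the size of the revivals. For singular $X_s$, our proof gives no bound on the number of ancillary modes needed for $D_\kappa$. Whether a bound depending only on $n$ exists remains open.

\end{document}
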